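\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\PSPACE}{\mathrm{PSPACE}}
\newcommand{\EXPSPACE}{\mathrm{EXPSPACE}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\val}{val}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{problem}[lem]{Open problem}
\newtheorem*{proviso}{Proviso}

\title{Space lower bounds for Pfaffian functions\\ and the Pfaffian closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the complexity of decision problems for Pfaffian functions. We prove
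that it is $\PSPACE$-hard to decide whether a Pfaffian function has a real
zero, even in one variable and for chains of degree four. For strictly
triangular chains the problem is $\PSPACE$-complete. We then show that the
first-order theory of the Pfaffian closure of the real field is
$\EXPSPACE$-hard, already for sentences which mention a single Rolle leaf.
Hence, unconditionally, every decision procedure for this theory needs
exponential space.
\end{abstract}

\noindent\textit{Key words:} Pfaffian functions; Pfaffian closure; Rolle
leaves; decision problems; space complexity\\
\textit{MSC2020:} Primary 68Q17; Secondary 03C64, 03D15, 14P15.

\tableofcontents

\section{Introduction}

Recall that a real function is Pfaffian if it is a polynomial in the solutions
of a triangular system of first order polynomial differential equations.
Khovanskii \cite{khov} proved a B\'ezout theorem for these functions, and
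Speissegger \cite{speiss} showed that the real field stays o-minimal when one
repeatedly adjoins Rolle leaves. The structure so obtained is the Pfaffian
closure of the real field.

Many algorithms of real algebraic geometry have been extended to Pfaffian
functions: see \cite{gv}, and \cite{bjs} for the case of one variable. They
rely on oracles. The algorithms of Gabrielov and Vorobjov, in particular,
assume that one can tell whether a system of Pfaffian equations and
inequalities has a solution. It is not known whether this \emph{consistency
problem} is decidable; for the exponential function, decidability follows from
Schanuel's Conjecture \cite{mw}. Here we ask how hard these problems are when
no question of transcendence arises.

For the real field the situation is as follows. The existential theory is
NP-hard and lies in $\PSPACE$ \cite{canny}; it is not known to be
$\PSPACE$-hard. In one variable, deciding whether a polynomial given by a
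straight-line program has a real root is NP-hard, by a result of Perrucci and
Sabia \cite{ps} which builds on work of Plaisted \cite{plaisted}. The full
first-order theory lies in $\EXPSPACE$ \cite{bkr,renegar}, and is hard for
exponential time with linearly many alternations \cite{fr,berman}. Ben-Or,
Kozen and Reif \cite{bkr} conjectured that it is $\EXPSPACE$-complete. As far
as we know, the only lower bounds available in the Pfaffian setting were those
inherited from polynomials, and none of them is known to exclude a decision
procedure running in polynomial space.

\bigskip

After some preparation (Sections \ref{sec:programs} and \ref{sec:cheb}), we
prove in Section~\ref{sec:consistency} that the consistency problem is
$\PSPACE$-hard for a single equation in a single variable
(Theorem~\ref{thm:pspace}). The chains which we construct are strictly
triangular, and for such chains we obtain the exact complexity
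(Corollary~\ref{cor:complete}). The encoding of Boolean variables by Chebyshev
polynomials is in the spirit of \cite{plaisted,ps}, and the arithmetization of
quantifiers is in that of \cite{shamir}. It is also known that arithmetic
circuits reach polynomial space if they may sum over, or specialize, one of
several variables \cite{poizat,malod}. A chain in one variable has no such
operation. Nor does it have the feedback and the periodic clocks by which
general polynomial differential equations simulate machines \cite{bggp}. The
main point of our proof is that two indefinite integrals can imitate a partial
summation (Proposition~\ref{prop:filter}).

In Section~\ref{sec:closure} we prove, for the Pfaffian closure, the lower
bound which Ben-Or, Kozen and Reif conjectured for the real field
(Theorem~\ref{thm:expspace}). This proof combines the short formulas of
Fischer and Rabin \cite{fr} with an idea from Kawamura's work on Lipschitz
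equations \cite{kawamura}: the layers of a computation are stored at different
scales of one real number, and are erased by running backwards, as in
\cite{cbennett}.

We do not settle the decidability of either problem in general, nor the
conjecture for the real field itself; see Section~\ref{sec:conclusion}.

\subsection{Notation}

Rational numbers are written in binary, and polynomials as lists of monomials.
Hardness always refers to many-one reductions computable in polynomial time.
$\EXPSPACE$ is the class of languages decidable in space $2^{n^{O(1)}}$. The
phrase ``quantified Boolean sentence'' means a closed prenex formula
$Q_1v_1\dots Q_nv_n\,\chi$, with $n\geq1$, whose matrix $\chi$ is built with
$\neg$ and $\wedge$. Deciding the truth of such sentences is
$\PSPACE$-complete \cite{sm}.

\subsection{Pfaffian chains}

\begin{dfn}
A \emph{Pfaffian chain} on $\R^n$ is a sequence of analytic functions
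$f_1,\dots,f_s:\R^n\to\R$ such that
\[
\frac{\partial f_i}{\partial x_j}=P_{ij}(x,f_1,\dots,f_i)
\qquad(i\leq s,\ j\leq n)
\]
for some polynomials $P_{ij}$. Its \emph{degree} is the largest degree of
the~$P_{ij}$. We call the chain \emph{strict} if no $P_{ij}$ involves its last
variable.
\end{dfn}

\begin{proviso}
All our chains have rational data: the $P_{ij}$ have rational coefficients,
and $f_i(0)\in\Q$. A chain is presented by listing these polynomials and
numbers, which determine it.
\end{proviso}

\begin{dfn}
An instance of the \emph{consistency problem} is a Pfaffian chain together
with a finite conjunction of polynomial equations and inequalities over $\Q$
in $x,f_1(x),\dots,f_s(x)$. The question is whether some $x\in\R^n$ satisfies
the conjunction.
\end{dfn}

An algorithm is only required to answer correctly when its input does present
a chain. For strict chains in one variable this is automatic.

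\section{Integration programs}\label{sec:programs}

It is convenient to build chains from a more flexible kind of object.

\begin{dfn}
An \emph{integration program} of length $s$ is a sequence
$f_1,\dots,f_s\in\Q[x]$, in which each $f_i$ is specified by an instruction of
one of the forms
\[
f_i=c,\qquad f_i=f_j+f_k,\qquad f_i=f_jf_k,\qquad f_i=\int_0^xf_j(t)\,dt,
\]
where $c\in\Q$ and $j,k<i$. The program \emph{computes} $f_s$, and its
\emph{initial values} are the numbers $f_1(0),\dots,f_s(0)$.
\end{dfn}

Note that $x=\int_0^x1\,dt$, and that $\deg f_i\leq2^i$.

\begin{lem}\label{lem:chain}
Given an integration program and its initial values, one can construct in
polynomial time a strict Pfaffian chain on $\R$, of degree at most~$4$, whose
last member is the polynomial computed by the program.
\end{lem}

\begin{proof}
Let $f$ be the column vector $(f_1,\dots,f_s)$. Differentiating the
instructions gives $f'=Af'+b$, where $A$ is strictly lower triangular, and
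$b_i$ and the entries of the $i$-th row of $A$ are polynomials of degree at
most $1$ in $f_1,\dots,f_{i-1}$. The matrix $M:=(I-A)^{-1}$ is lower
triangular, with entries in $\Q[x]$ and ones on the diagonal. We have $f'=Mb$
and $M'=MA'M$, that is,
\begin{align}
f_i'&=\sum_{l\leq i}M_{il}\,b_l,\label{eq:f}\\
M_{ij}'&=\sum_{j\leq q<p\leq i}M_{ip}\,A_{pq}'\,M_{qj}.\label{eq:M}
\end{align}
Each $A'_{pq}$ is a linear combination of the $f_k'$ with $k<p$. After
substituting \eqref{eq:f} for these, the right-hand side of \eqref{eq:M}
becomes a polynomial of degree at most $4$ in the entries of $f$ and~$M$.

For $i=1,\dots,s$ in turn, list the functions
$M_{i,i-1},M_{i,i-2},\dots,M_{i1},f_i$. Equations \eqref{eq:f} and
\eqref{eq:M} express the derivative of each function of the list in terms of
earlier ones, so the list is a strict chain. Finally,
$M(0)=(I-A(0))^{-1}$ can be computed in polynomial time from the initial
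values.
\end{proof}

The members of a strict chain are polynomials of at most exponential degree.
This leads to an upper bound, in any number of variables.

\begin{prop}\label{prop:upper}
The consistency problem for strict chains is in $\PSPACE$.
\end{prop}

\begin{proof}
By Euler's identity, for $d\geq1$ the homogeneous component of degree $d$ of
$f_i$ is $1/d$ times that of $\sum_jx_jP_{ij}(x,f_1,\dots,f_{i-1})$. Hence,
for an instance of size $\sigma$, the functions occurring in the conjunction
are obtained from constants and variables by $\sigma^{O(1)}$ operations of
three kinds: sum, product, and division of each nonconstant homogeneous
component by its degree.

All the polynomials which arise have degree $2^{\sigma^{O(1)}}$, and so have
$2^{\sigma^{O(1)}}$ monomials. Write each of them in dense form over a common
denominator. An operation at most doubles the bit size of the integers
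involved, up to an additive term $2^{\sigma^{O(1)}}$. Thus all the dense forms
have size $2^{\sigma^{O(1)}}$. Each operation can be performed in space
polylogarithmic in the size of its arguments. By recomputing bits of
intermediate results whenever they are needed, we can therefore produce any
bit of the final polynomials in space $\sigma^{O(1)}$.

By the parallel algorithm of \cite[Theorem~1.1]{renegar}, the consistency of
$m$ polynomial equations and inequalities in $n$ variables, of degree at most
$d$ and with integer coefficients of at most $b$ bits, can be decided in space
polynomial in $n$, $m$, $\log d$ and $\log b$. In our case this is
$\sigma^{O(1)}$.
\end{proof}

\section{Chebyshev polynomials}\label{sec:cheb}

Let $T_m$ and $U_m$ be defined by $T_m(\cos\theta)=\cos m\theta$ and
$U_m(\cos\theta)\sin\theta=\sin(m+1)\theta$. We will use the identities
\[
2T_kT_l=T_{k+l}+T_{|k-l|},\qquad T_k\circ T_l=T_{kl},\qquad T_m'=mU_{m-1}.
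\]

\begin{rem}\label{rem:short}
The recurrences
\[
\begin{aligned}
T_{2m}&=2T_m^2-1,& U_{2m-1}&=2T_mU_{m-1},\\
T_{m+1}&=xT_m-(1-x^2)U_{m-1},& U_m&=xU_{m-1}+T_m
\end{aligned}
\]
compute $T_m(y)$ and $U_{m-1}(y)$ from $y$ with $O(\log m)$ sums and products.
If $y\in\{0,1,-1\}$, then all intermediate results are integers of absolute
value $O(m)$.
\end{rem}

\begin{dfn}
For a polynomial $g=\sum_kc_kT_k$, put $\norm g:=\sum_k|c_k|$.
\end{dfn}

The product formula gives $\norm{gh}\leq\norm g\,\norm h$.

\begin{lem}\label{lem:norm}\
\begin{enumerate}
\item If $\deg g\leq m$, then $|g(x)|\leq\norm g\max(1,|x|)^{m^2}$ for all
$x\in\R$.
\item Let $P\in\R[Y_1,\dots,Y_n]$ have degree at most $D$, and satisfy
$|P|\leq1$ on $[-1,1]^n$. Then
$\norm{P(T_{m_1},\dots,T_{m_n})}\leq(2D+2)^n$ for all $m_1,\dots,m_n$.
\end{enumerate}
\end{lem}

\begin{proof}
For $|x|\leq1$ we have $|T_k(x)|\leq1$. For $t\geq0$, integrating the
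inequality $k\tanh kt\leq k^2\tanh t$ gives $\cosh kt\leq(\cosh t)^{k^2}$.
Hence $|T_k(x)|\leq|x|^{k^2}$ for $|x|\geq1$, and (1) follows.

For (2), expand $P$ in the products $T_{k_1}(Y_1)\cdots T_{k_n}(Y_n)$. There
are at most $(D+1)^n$ terms. By the integral formula for Fourier coefficients,
each coefficient has absolute value at most~$2^n$.
\end{proof}

\subsection{A low-pass filter}

For odd $M\geq1$, define
\[
I_Mg:=\int_0^xg(t)\,T_M'(t)\,dt .
\]
This operator treats the terms of $g$ of low frequency as if they were
constants, and almost annihilates the terms of high frequency.

\begin{lem}\label{lem:integral}
Let $M$ be odd and $k\neq M$. Then $I_MT_k$ is a linear combination of
$T_{M+k}$, $T_{|M-k|}$ and $1$. Moreover:
\begin{enumerate}
\item if $k\leq M/2$, then $\norm{I_MT_k-T_MT_k}\leq4k/M$;
\item if $k\geq2M$, then $\norm{I_MT_k}\leq4M/k$.
\end{enumerate}
\end{lem}

\begin{proof}
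The substitution $x=\cos\theta$ shows that
\[
G:=\frac M2\left(\frac{T_{M+k}}{M+k}+\frac{T_{|M-k|}}{M-k}\right)
\]
is a primitive of $T_kT_M'$. Thus $I_MT_k=G-G(0)$.

If $k\leq M/2$, then $E:=G-T_MT_k$ has norm
$\frac12\bigl(\frac k{M+k}+\frac k{M-k}\bigr)$ at most, and this is at most
$2k/M$. Since $M$ is odd, $T_M(0)=0$. Hence $I_MT_k-T_MT_k=E-E(0)$, which has
norm at most $2\norm E$. If $k\geq2M$, then $\norm G\leq2M/k$, and
$\norm{I_MT_k}\leq2\norm G$.
\end{proof}

\begin{proviso}
Until the end of this section, $D\geq6$ is an integer and $N\geq4D$ is an even
integer.
\end{proviso}

\begin{dfn}
For $j,d\in\N$, let $V(j,d)$ be the linear span of those $T_k$ for which
\[
\dist(k,N^{2i}\Z)\leq d\,N^{2i-2}\qquad\text{for }i=1,\dots,j.
\]
\end{dfn}

\begin{rem}\label{rem:V}
The following facts are immediate from the definition and the product formula.
\begin{enumerate}
\item $V(j,d)$ increases with $d$ and decreases with $j$.
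\item $V(j,d)\cdot V(j,d')\subseteq V(j,d+d')$.
\item $T_{N^{2l}}\in V(j,1)$ for every $l\geq0$; in particular $x\in V(j,1)$.
\item If $N^{2j}$ divides $m$, then $T_m\in V(j,0)$.
\end{enumerate}
\end{rem}

\begin{dfn}
Let $j\geq1$ and $B:=N^{2j-1}$. We define two linear operators on $\R[x]$:
\[
\Pi_j\Bigl(\sum_kc_kT_k\Bigr):=\sum_{k\leq B}c_kT_k,\qquad
S_jg:=2T_B\cdot I_{B+1}g-I_{2B+1}g.
\]
\end{dfn}

\begin{prop}\label{prop:filter}
Let $d\leq D$ and $g\in V(j,d)$. Then $S_jg\in V(j-1,d+1)$, and
\[
\norm{S_jg-x\,\Pi_jg}\leq\frac{12D}N\norm g .
\]
\end{prop}

\begin{proof}
Let $M$ be $B+1$ or $2B+1$. It is odd, and $B\leq M\leq3B$. If $T_k$ occurs
in~$g$, then $k$ is within $DB/N$ of a multiple of $NB$. So either
\[
k\leq DB/N\leq B/4,\qquad\text{or}\qquad k\geq NB/2\geq2M .
\]
The bounds of Lemma~\ref{lem:integral} are at most $4D/N$ in the first case,
and at most $24/N\leq4D/N$ in the second. Therefore
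\[
\norm{I_Mg-T_M\,\Pi_jg}\leq\frac{4D}N\norm g.
\]
The estimate follows, because $2T_BT_{B+1}-T_{2B+1}=T_1=x$.

For $i\leq j-1$ we have $M\equiv1\pmod{N^{2i}}$. By the first assertion of
Lemma~\ref{lem:integral}, $I_Mg\in V(j-1,d+1)$. Since $T_B\in V(j-1,0)$, the
same holds for~$S_jg$.
\end{proof}

\section{The consistency problem}\label{sec:consistency}

We can now state our first lower bound.

\begin{thm}\label{thm:pspace}
From a quantified Boolean sentence $\Psi$ one can construct, in polynomial
time, a strict Pfaffian chain on $\R$ of degree at most $4$, whose last member
$f$ has the following properties:
\begin{enumerate}
\item if $\Psi$ is false, then $f(x)\geq1/2$ for all $x\in\R$;
\item if $\Psi$ is true, then $f(0)\geq1/2$ and $f(1)\leq-3/2$.
\end{enumerate}
\end{thm}

Together with Proposition~\ref{prop:upper}, this gives:

\begin{cor}\label{cor:complete}
The consistency problem is $\PSPACE$-hard, and its restriction to strict
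chains is $\PSPACE$-complete. Both statements remain true for one equation in
one variable and chains of degree at most~$4$.
\end{cor}

In particular, the consistency problem does not reduce to the existential
theory of the real field, unless that theory is $\PSPACE$-complete. The gap
between (1) and (2) shows that even approximating $f(1)$ to within $1/2$ is
$\PSPACE$-hard.

\subsection{Arithmetization}

\begin{proviso}
In the rest of this section, $\Psi=Q_1v_1\dots Q_nv_n\,\chi$ is a quantified
Boolean sentence of length~$\sigma$.
\end{proviso}

We represent ``true'' by $1$ and ``false'' by $-1$ in the arguments of
polynomials, and by $1$ and $0$ in their values. Let
$P_n\in\Q[Y_1,\dots,Y_n]$ be obtained from $\chi$ by replacing $v_i$ with
$(1+Y_i)/2$, negation with $a\mapsto1-a$, and conjunction with product.
Consider the cubic forms
\[
\begin{aligned}
q_\forall(a,w)&:=a(2a-w)^2=4a^3-4a^2w+aw^2,\\
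q_\exists(a,w)&:=w^3-q_\forall(w-a,w)=4a^3-8a^2w+5aw^2.
\end{aligned}
\]
For $w=1$, both map $[0,1]$ into itself. At $a=0,\frac12,1$, the first takes
the values $0,0,1$, and the second the values $0,1,1$. For $j=n,\dots,1$, put
\[
A_j:=\tfrac12\bigl(P_j|_{Y_j=1}+P_j|_{Y_j=-1}\bigr),\qquad
P_{j-1}:=q_{Q_j}(A_j,1).
\]

\begin{rem}\label{rem:arith}
By downward induction on $j$, the polynomials $P_j$ and $A_j$ have degree at
most $3^{n-j}\sigma$, and take values in $[0,1]$ when their arguments lie in
$[-1,1]$. On $\{-1,1\}^j$, the value of $P_j$ is the truth value of
$Q_{j+1}v_{j+1}\dots Q_nv_n\,\chi$. In particular, the constant $P_0$ is the
truth value of~$\Psi$.
\end{rem}

The definition of $A_j$ evaluates $P_j$ twice, so it does not directly yield a
short program. The operator $S_j$ will allow us to evaluate it only once.

\subsection{Proof of Theorem \ref{thm:pspace}}

Put
\[
D:=2\cdot3^n(\sigma+2),\quad L:=(2D+2)^n,\quad C:=2500L^5,\quad N:=8(2C)^n.
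\]
These numbers satisfy the proviso of Section~\ref{sec:cheb}, and
$\log N=O(\sigma^3)$. Let $y_j:=T_{N^{2j}}$. Since $D$ is even,
\[
U_D=1+2T_2+2T_4+\dots+2T_D .
\]
Hence $K_j:=U_D(y_j)$ belongs to $V(j,0)$, and $\norm{K_j}=D+1\leq L$.

Define integers $e_j$ and $d_j$ by
\[
e_n:=0,\qquad e_{j-1}:=3(e_j+1),\qquad d_j:=e_j+3^{n-j}\sigma .
\]
Then $d_{j-1}=3(d_j+1)$, and
$e_j\leq d_j=3^{n-j}(\sigma+\frac32)-\frac32\leq D$.

We compare two sequences of polynomials in~$x$. Those which we would like to
compute are
\[
p_j:=x^{e_j}P_j(y_1,\dots,y_j),\qquad
\alpha_j:=x^{e_j+1}A_j(y_1,\dots,y_{j-1}).
\]
By homogeneity, $p_{j-1}=q_{Q_j}(\alpha_j,x^{e_j+1})$. Those which we do
compute are
\begin{equation}\label{eq:program}
g_n:=p_n,\qquad a_j:=S_j(g_jK_j),\qquad g_{j-1}:=q_{Q_j}(a_j,x^{e_j+1}).
\end{equation}

\begin{claim}\label{cl:spectrum}
$g_j\in V(j,d_j)$ for $j=0,\dots,n$.
\end{claim}

For $j=n$ this follows from Remark~\ref{rem:V}, since $\deg P_n\leq\sigma$.
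Suppose that it holds for some $j\geq1$. Then $g_jK_j\in V(j,d_j)$, so
$a_j\in V(j-1,d_j+1)$ by Proposition~\ref{prop:filter}. This space also
contains $x^{e_j+1}$. Therefore $g_{j-1}\in V(j-1,3(d_j+1))$, as required.

\begin{claim}\label{cl:sum}
$x\,\Pi_j(p_jK_j)=\alpha_j$ for $j=1,\dots,n$.
\end{claim}

Write
\[
P_j\cdot U_D(Y_j)=\sum_{m\geq0}R_m(Y_1,\dots,Y_{j-1})\,T_m(Y_j),
\]
where $\deg R_m\leq\deg P_j$. For $0\leq l\leq D$, the coefficient of $T_0$ in
$T_lU_D$ is $1$ if $l$ is even and $0$ if $l$ is odd. In both cases it equals
$\frac12(T_l(1)+T_l(-1))$. As $\deg P_j\leq D$, it follows that $R_0=A_j$.

Let $B:=N^{2j-1}$ and $r_m:=x^{e_j}R_m(y_1,\dots,y_{j-1})$. Then
\[
p_jK_j=\sum_{m\geq0}r_mT_{mNB},\qquad \deg r_m\leq d_jN^{2j-2}\leq B/4 .
\]
Thus $\Pi_j$ fixes $r_0$. For $m\geq1$, the product $r_mT_{mNB}$ only involves
$T_k$ with $k\geq NB-B/4>B$, so $\Pi_j$ annihilates it. Since $xr_0=\alpha_j$,
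the claim is proved.

\begin{claim}\label{cl:error}
$\delta_j:=\norm{g_j-p_j}+1/N$ satisfies $\delta_j\leq(2C)^{n-j}/N$ for
$j=0,\dots,n$.
\end{claim}

This is clear for $j=n$. Assume it for some $j\geq1$; then $C\delta_j\leq1$.
By Remark~\ref{rem:arith} and Lemma~\ref{lem:norm}, both $p_j$ and $\alpha_j$
have norm at most~$L$. Hence $\norm{g_j}\leq2L$. The operator $\Pi_j$ does not
increase norms, and $12D\leq6L$. So the two previous claims and
Proposition~\ref{prop:filter} give
\[
\begin{aligned}
\norm{a_j-\alpha_j}
&\leq\norm{S_j(g_jK_j)-x\,\Pi_j(g_jK_j)}+\norm{x\,\Pi_j((g_j-p_j)K_j)}\\
&\leq\frac{6L}N\cdot2L\cdot L+L\,\norm{g_j-p_j}\ \leq\ 12L^3\delta_j .
\end{aligned}
\]
This is at most $1$, so $\norm{a_j}\leq2L$. Consequently
$\norm{a_j^l-\alpha_j^l}\leq3(2L)^2\norm{a_j-\alpha_j}$ for $l=1,2,3$. The
absolute values of the coefficients of $q_{Q_j}$ add up to at most $17$, and
powers of $x$ have norm at most~$1$. Therefore
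\[
\norm{g_{j-1}-p_{j-1}}\leq17\cdot12L^2\cdot12L^3\delta_j\leq C\delta_j .
\]
Thus $\delta_{j-1}\leq2C\delta_j$, which completes the induction.

\begin{claim}\label{cl:size}
An integration program for $g_0$, and its initial values, can be constructed
from $\Psi$ in polynomial time.
\end{claim}

By Remark~\ref{rem:short}, the polynomials $y_j$ and $K_j$, and the
polynomials $T_B$, $T'_{B+1}$, $T'_{2B+1}$ which occur in $S_j$, have programs
of polynomial size. So do the powers $x^{e_j+1}$, by repeated squaring. We
compute $g_n$ from $y_1,\dots,y_n$ by following the formula~$\chi$. Each step
of \eqref{eq:program} then takes a bounded number of further instructions.

We have $y_j(0)=1$, because $4$ divides $N^{2j}$. Hence
Remark~\ref{rem:short} bounds the initial values in all the Chebyshev
subprograms, and each subformula of $\chi$ has value $0$ or $1$ at $x=0$.
Moreover, $a_j$ and $x^{e_j+1}$ vanish at $0$, and so does $g_{j-1}$. All
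initial values therefore have polynomially many bits, and we find them by
running the program at $x=0$. This proves the claim.

\bigskip

Let $s$ be the length of the program for $g_0$, so that $\deg g_0\leq2^s$.
Define
\[
f:=1+x^{4^s}-4g_0 .
\]
This takes $O(s)$ more instructions, whose initial values are bounded
integers. By Lemma~\ref{lem:chain}, $f$ is the last member of a strict chain
of degree at most $4$, which can be constructed in polynomial time. By
Claim~\ref{cl:error},
\[
\norm{g_0-P_0\,x^{e_0}}\leq1/8 .
\]
If $\Psi$ is false, then $P_0=0$. Lemma~\ref{lem:norm} gives
$4|g_0(x)|\leq\frac12(1+x^{4^s})$, and hence $f(x)\geq1/2$, for all $x\in\R$.
If $\Psi$ is true, then $P_0=1$, so $g_0(1)\geq7/8$ and $f(1)\leq-3/2$, while
$f(0)=1$. \qed

\section{The Pfaffian closure}\label{sec:closure}

A sentence about the Pfaffian closure is written down by listing formulas
which define the differential forms involved, as in the formats of \cite{fs},
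together with a point on each leaf. Only the simplest sentences of this kind
will be needed.

Let $F:\R^2\to\R$ be bounded, semialgebraic and of class $\mathcal C^1$. The
problem
\[
u'(x)=F(x,u(x)),\qquad u(0)=0
\]
has a unique solution $u_F:\R\to\R$. Its graph is a Rolle leaf of the form
$dy-F\,dx$ \cite[Example~1.3]{speiss}. Thus $u_F$ is definable at the first
stage of the Pfaffian closure.

\begin{dfn}
A \emph{one-leaf sentence} is an assertion ``$u_F(1)>0$'', where $F$ is as
above and is presented by a formula, without parameters and in the language of
ordered rings, which defines its graph.
\end{dfn}

\begin{thm}\label{thm:expspace}
For every language $\Lambda\in\EXPSPACE$ there is a map, computable in
polynomial time, which sends each word $w$ to a one-leaf sentence that is true
if and only if $w\in\Lambda$.
\end{thm}

\begin{cor}
There is $c>0$ such that every algorithm which decides all one-leaf sentences
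uses space at least $2^{\sigma^c}$ on infinitely many of them, $\sigma$ being
the length of the sentence. This applies in particular to every decision
procedure for the Pfaffian closure of the real field.
\end{cor}

\begin{proof}
By the space hierarchy theorem, some $\Lambda\in\EXPSPACE$ cannot be decided
in space $O(2^n)$. Choose $k$ such that the reduction for $\Lambda$ sends
words of large length $n$ to sentences of length at most $n^k$, and take
$c:=1/k$.
\end{proof}

\subsection{Short formulas}

Both lemmas of this subsection are standard. The first is a variant of a
construction in \cite{fr}.

\begin{lem}\label{lem:integers}
In time polynomial in $t$ one can construct a formula $Z_t(x)$ which defines,
in the real field, the set of natural numbers less than $2^{2^t}$.
\end{lem}

\begin{proof}
The number $2^{2^t}$ is defined by $t$ successive squarings. Let $Z_0(x)$ be
$x=0\vee x=1$, and let $Z_{t+1}(x)$ be
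\[
\exists a\,\exists b\ \Bigl(x=2^{2^t}a+b\ \wedge\
\forall y\,\bigl((y=a\vee y=b)\rightarrow Z_t(y)\bigr)\Bigr).
\]
Since $Z_t$ occurs only once in $Z_{t+1}$, the length grows polynomially.
\end{proof}

\begin{lem}\label{lem:tables}
Let $p$ be a polynomial. For every binary word $w$, let $R_w\subseteq\N^k$ be
a set of tuples whose entries have at most $2^{p(|w|)}$ bits. Suppose that a
Turing machine accepts $(w,\bar a)$ exactly when $\bar a\in R_w$, and in that
case within $2^{p(|w|)}$ steps. Then a formula defining $R_w$ in the real
field can be constructed from $w$ in polynomial time.
\end{lem}

\begin{proof}
Code $w$ by a natural number with $|w|+1$ bits. The relation ``the machine
accepts $(w,\bar a)$ within $\log_2z$ steps'' is decidable in time linear in
the length of $(w,\bar a,z)$. By theorems of Bennett and Wrathall, every
relation in the linear time hierarchy is definable in $(\N,+,\cdot,\leq)$ by a
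formula with bounded quantifiers (see \cite{wrathall} and
\cite[Ch.~V, \S2]{hp}). Fix such a formula $\theta(w,\bar a,z)$ for our
relation.

Let $t:=p(|w|)+|w|+1$ and $z:=2^{2^t}$. Then $\bar a\in R_w$ if and only if
the entries of $\bar a$ satisfy $Z_t$ and $\theta(w,\bar a,z)$ holds in~$\N$.
For such arguments, the quantified variables of $\theta$ range over numbers
less than $z^{2^l}=2^{2^{t+l}}$, where $l$ depends only on~$\theta$. So we may
interpret $\theta$ in $\R$, after relativizing its quantifiers to $Z_{t+l}$.
Finally, $w$ and $z$ have definitions of polynomial length.
\end{proof}

\subsection{Words and flows}\label{subsec:words}

Let $h:\R\to[0,1]$ be equal to $1$ on $(-\infty,\frac32]$, to
$(4-2y)^2(4y-5)$ on $[\frac32,2]$, and to $0$ on $[2,+\infty)$. This function
is semialgebraic and of class~$\mathcal C^1$.

\begin{dfn}
A \emph{letter} is a pair $(i,a)$, with $i\in\N$ and $a\in\{-2,-1,0,1,2\}$. It
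acts on $\R$ as the time-one map of the bounded vector field
\[
X_{i,a}(y):=a\,8^{-i}\,h(8^{i-1}y).
\]
A \emph{word} $W$ in these letters acts by applying them from left to right.
The word $W^{-1}$ is obtained by reversing $W$ and changing each $(i,a)$ into
$(i,-a)$; it acts as the inverse of~$W$.
\end{dfn}

Fix $m\in\N$ and a function $\chi:\{0,1\}^m\to\{0,1\}$. The \emph{height} of a
binary string $\tau$ of length at most $m$ is $m-|\tau|$. We attach to $\tau$
two numbers, $\val(\tau)\in\{0,1\}$ and $c(\tau)\in\{0,1,2\}$. At height $0$,
\[
\val(\tau):=\chi(\tau),\qquad c(\tau):=2-2\chi(\tau),
\]
and at positive height,
\[
\val(\tau):=1-\val(\tau0)\val(\tau1),\qquad c(\tau):=\val(\tau0)+\val(\tau1).
\]
In both cases $\val(\tau)=1$ exactly when $c(\tau)\leq1$. Hence
\begin{equation}\label{eq:read}
h(c(\tau)+\rho)=\val(\tau)\qquad\text{for }0\leq\rho\leq\tfrac12 .
\end{equation}
For $\tau$ of height $i$, we define two words by recursion on~$i$:
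\[
W_\tau:=\begin{cases}(0,c(\tau))&\text{if }i=0,\\
\widehat W_{\tau0}\,\widehat W_{\tau1}&\text{if }i>0,\end{cases}
\qquad\qquad
\widehat W_\tau:=W_\tau\ (i+1,1)\ W_\tau^{-1}.
\]

\begin{lem}\label{lem:words}
Let $\tau$ have height $i$.
\begin{enumerate}
\item If $0\leq y\leq4\cdot8^{-i-1}$, then $W_\tau$ sends $y$ to
$y+c(\tau)\,8^{-i}$.
\item If $0\leq y\leq3\cdot8^{-i-1}$, then $\widehat W_\tau$ sends $y$ to
$y+\val(\tau)\,8^{-i-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
We first show that (1) implies (2), for the same~$\tau$. By \eqref{eq:read},
the field $X_{i+1,1}$ has the constant value $\val(\tau)8^{-i-1}$ on the
interval
\[
J:=c(\tau)\,8^{-i}+[0,4\cdot8^{-i-1}].
\]
Let $y$ be as in (2), and put $\tilde y:=y+\val(\tau)8^{-i-1}$. Both $y$ and
$\tilde y$ satisfy the hypothesis of~(1). The word $W_\tau$ sends $y$ to
$y+c(\tau)8^{-i}$. The flow of $X_{i+1,1}$ carries this point, inside $J$, to
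$\tilde y+c(\tau)8^{-i}$ at time one. By (1) again, $W_\tau^{-1}$ sends the
latter point to~$\tilde y$.

We now prove (1) by induction on~$i$. If $i=0$, then $X_{0,c(\tau)}$ has the
constant value $c(\tau)$ on $[0,\frac52]$, and the assertion follows. If
$i>0$, then (2) holds for $\tau0$ and $\tau1$ on the interval
$[0,3\cdot8^{-i}]$. This interval contains both $y$ and
$y+\val(\tau0)8^{-i}$. Hence $W_\tau$ adds
$(\val(\tau0)+\val(\tau1))8^{-i}$ to~$y$.
\end{proof}

\begin{rem}\label{rem:letters}
The length $\lambda_i$ of $\widehat W_\tau$ depends only on the height $i$
of~$\tau$. We have $\lambda_0=3$ and $\lambda_i=4\lambda_{i-1}+1$, so
$\lambda_i<4^{i+1}$. For $i>0$,
\[
\widehat W_\tau^{\pm1}=\widehat W_{\tau0}\,\widehat W_{\tau1}\ (i+1,\pm1)\
\widehat W_{\tau1}^{-1}\,\widehat W_{\tau0}^{-1}.
\]
To find the $k$-th letter of $\widehat W_\emptyset$, we determine which of the
five factors contains it and, unless it is the middle one, repeat inside that
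factor. This takes time polynomial in $m$, and at most one evaluation
of~$\chi$.
\end{rem}

\subsection{Proof of Theorem \ref{thm:expspace}}

Let $\Lambda\in\EXPSPACE$. After padding its words to exponential length,
$\Lambda$ becomes a language in $\PSPACE$, which reduces to the truth of
quantified Boolean sentences. Adding dummy variables, we obtain a polynomial
$r$ with the following property. For every word $w$ the number
$m:=2^{r(|w|)}$ is even, and there is a Boolean formula $\chi$, computable
from $w$ in time polynomial in $m$, such that
\[
w\in\Lambda\iff
\exists v_1\forall v_2\dots\exists v_{m-1}\forall v_m\ \chi(v_1,\dots,v_m).
\]
Apply Subsection~\ref{subsec:words} to this $\chi$. If $\tau$ has height at
least $2$, then
\[
\val(\tau)=\max_{a\in\{0,1\}}\ \min_{b\in\{0,1\}}\val(\tau ab).
\]
Hence $\val(\emptyset)=1$ if and only if $w\in\Lambda$.

Let $\ell:=\lambda_m$, and let $(i_0,a_0),\dots,(i_{\ell-1},a_{\ell-1})$ be
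the letters of $\widehat W_\emptyset$. Let $\beta(t):=30t^2(1-t)^2$. Define
$F(x,y):=0$ for $x\notin[0,1]$, and
\[
F(x,y):=\ell\,\beta(\ell x-k)\,X_{i_k,a_k}(y)
\qquad\text{for }k\leq\ell x\leq k+1,\quad k=0,\dots,\ell-1.
\]
The function $F$ is bounded and semialgebraic. It is of class $\mathcal C^1$,
because $\beta$ and $\beta'$ vanish at $0$ and~$1$. Since $\int_0^1\beta=1$,
the value $u_F((k+1)/\ell)$ is the image of $u_F(k/\ell)$ under the letter
$(i_k,a_k)$. By Lemma~\ref{lem:words},
\[
u_F(1)=\val(\emptyset)\,8^{-m-1},
\]
which is positive if and only if $w\in\Lambda$.

It remains to find a short formula for~$F$. Let
\[
R_w:=\bigl\{(\ell,\ k,\ a_k+2,\ 8^{i_k}):\ 0\leq k<\ell\bigr\}\subseteq\N^4 .
\]
The entries of these tuples have $O(m)$ bits. By Remark~\ref{rem:letters},
membership in $R_w$ can be decided, given $w$, in time polynomial in~$m$. So
Lemma~\ref{lem:tables} provides, in time polynomial in $|w|$, a formula
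defining~$R_w$. Now $F(x,y)=z$ holds if and only if either $x\notin[0,1]$ and
$z=0$, or there is $(l,k,b,E)\in R_w$ such that
\[
k\leq lx\leq k+1\qquad\text{and}\qquad
Ez=l\,\beta(lx-k)\,(b-2)\,h(Ey/8).
\]
The functions $\beta$ and $h$ do not depend on $w$, so this gives the required
formula. \qed

\section{Conclusion}\label{sec:conclusion}

Our lower bounds are matched by an upper bound only in the case of strict
chains. The following questions remain.

\begin{problem}
Is the consistency problem decidable for arbitrary chains with rational data?
If so, is it in $\PSPACE$?
\end{problem}

\begin{problem}
Are one-leaf sentences decidable in exponential space?
\end{problem}

\begin{problem}
Does Theorem~\ref{thm:expspace} have an analogue for the expansion of the real
field by one fixed Pfaffian function, such as $\exp$? In our proof the leaf
depends on the input. It is in fact semialgebraic, because the vector fields
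are constant along the parts of the trajectory on which they act. If formulas
defining these leaves in the real field could be found in polynomial time,
then the conjecture of Ben-Or, Kozen and Reif would follow.
\end{problem}

\begin{thebibliography}{Plaisted84}

\bibitem[BJS19]{bjs} M. L. Barbagallo, G. Jeronimo, J. Sabia, \emph{Decision
problem for a class of univariate Pfaffian functions}, arXiv:1905.10882.

\bibitem[Bennett73]{cbennett} C. H. Bennett, \emph{Logical reversibility of
computation}, IBM J. Res. Develop. 17 (1973), 525--532.

\bibitem[BKR86]{bkr} M. Ben-Or, D. Kozen, J. Reif, \emph{The complexity of
elementary algebra and geometry}, J. Comput. System Sci. 32 (1986), 251--264.

\bibitem[Berman80]{berman} L. Berman, \emph{The complexity of logical
theories}, Theoret. Comput. Sci. 11 (1980), 71--77.

\bibitem[BGGP23]{bggp} O. Bournez, R. Gozzi, D. S. Gra\c ca, A. Pouly,
\emph{A continuous characterization of PSPACE using polynomial ordinary
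differential equations}, J. Complexity 77 (2023).

\bibitem[Canny88]{canny} J. Canny, \emph{Some algebraic and geometric
computations in PSPACE}, Proc. 20th ACM STOC (1988), 460--467.

\bibitem[FR74]{fr} M. J. Fischer, M. O. Rabin, \emph{Super-exponential
complexity of Presburger arithmetic}, SIAM--AMS Proc. 7 (1974), 27--41.

\bibitem[FS08]{fs} A. Fornasiero, T. Servi, \emph{Definably complete Baire
structures and Pfaffian closure}, arXiv:0803.3560.

\bibitem[GV04]{gv} A. Gabrielov, N. Vorobjov, \emph{Complexity of computations
with Pfaffian and Noetherian functions}, in: Normal forms, bifurcations and
finiteness problems in differential equations, Kluwer, 2004, 211--250.

\bibitem[HP93]{hp} P. H\'ajek, P. Pudl\'ak, \emph{Metamathematics of
First-Order Arithmetic}, Springer, 1993.

\bibitem[Kawa10]{kawamura} A. Kawamura, \emph{Lipschitz continuous ordinary
differential equations are polynomial-space complete}, Comput. Complexity 19
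(2010), 305--332.

\bibitem[Khov91]{khov} A. G. Khovanskii, \emph{Fewnomials}, Transl. Math.
Monographs 88, Amer. Math. Soc., 1991.

\bibitem[MW96]{mw} A. Macintyre, A. J. Wilkie, \emph{On the decidability of
the real exponential field}, in: Kreiseliana, A K Peters, 1996, 441--467.

\bibitem[Malod11]{malod} G. Malod, \emph{Succinct algebraic branching programs
characterizing non-uniform complexity classes}, Proc. FCT 2011, Springer,
205--216.

\bibitem[PS07]{ps} D. Perrucci, J. Sabia, \emph{Real roots of univariate
polynomials and straight line programs}, J. Discrete Algorithms 5 (2007),
471--478.

\bibitem[Plaisted84]{plaisted} D. A. Plaisted, \emph{New NP-hard and
NP-complete polynomial and integer divisibility problems}, Theoret. Comput.
Sci. 31 (1984), 125--138.

\bibitem[Poizat08]{poizat} B. Poizat, \emph{\`A la recherche de la
d\'efinition de la complexit\'e d'espace pour le calcul des polyn\^omes \`a la
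mani\`ere de Valiant}, J. Symbolic Logic 73 (2008), 1179--1201.

\bibitem[Renegar92]{renegar} J. Renegar, \emph{On the computational complexity
and geometry of the first-order theory of the reals, Part~I}, J. Symbolic
Comput. 13 (1992), 255--299.

\bibitem[Shamir92]{shamir} A. Shamir, \emph{IP $=$ PSPACE}, J. ACM 39 (1992),
869--877.

\bibitem[Speiss99]{speiss} P. Speissegger, \emph{The Pfaffian closure of an
o-minimal structure}, J. Reine Angew. Math. 508 (1999), 189--211.

\bibitem[SM73]{sm} L. J. Stockmeyer, A. R. Meyer, \emph{Word problems
requiring exponential time}, Proc. 5th ACM STOC (1973), 1--9.

\end{thebibliography}
\end{document}
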